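\documentclass[12pt,a4paper,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{assum}{Assumption}[section]
\newtheorem{corl}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remk}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Pb}{\mathrm P}
\newcommand{\E}{\mathrm E}
\newcommand{\ve}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[A short proof of a small noise limit]{A Short Proof of the Small Noise
Limit in the Multidimensional Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pilipenko and Proske identified the zero-noise limit of an ODE in $\R^d$ that is
perturbed by an $\alpha$-stable noise and whose vector field behaves like
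$\bar a(x/|x|)|x|^{\beta-1}x$ at the origin. We give a short self-contained proof
of their theorem for all $d\ge1$, $\alpha\in(1,2]$ and $1-\alpha<\beta<1$. The
radial drift is removed by a scalar integrating factor, and the resulting identity
controls the angle and the exit time at once. The proof needs neither tightness nor
coupling, and it applies to arbitrary weak solutions.
\end{abstract}

\maketitle

\section{Introduction}

An example from optimization shows what zero-noise limits are for. Start gradient
descent at a sharp peak of the loss function, say at the maximum of
$-|x|^{1+\beta}$, $0<\beta<1$. The gradient flow may rest at the peak for any
length of time and then leave along any ray. If the gradient is computed with a
small random error, the waiting time and the direction acquire a definite
distribution. The selection problem asks what becomes of this distribution when the
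error tends to zero.

On the line, the problem was solved for Brownian noise by Bafico and Baldi
\cite{BB}. Other proofs for power drifts were given by Delarue and Flandoli
\cite{DF} and, by means of local times, by Trevisan \cite{Tr}. Flandoli and
H\"ogele \cite{FH} considered stable noise. For self-similar noise, Pilipenko and
Proske \cite{PPss} used a rescaling to turn the problem into a question about one
SDE at large times. Pavlyukevich and Pilipenko \cite{PaP} carried this method over
to multiplicative L\'evy noise and arbitrary weak solutions.

In higher dimensions, drifts that are irregular on a hyperplane are treated in
\cite{PPhyp,KuP}, and gradient drifts with an isolated singularity in \cite{DM}. For
an isolated singularity at which the drift is asymptotically radial and repelling,
the limit was found by Pilipenko and Proske \cite[Theorem 3.1]{PP}. That theorem is
our subject, and we know of no proof of it other than the original one. The
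large-time part of the problem was studied further, for Brownian noise, by Yuskovych
\cite{Yu}.

\subsection{Aim of the paper}

Throughout,
\[
d\ge1,\qquad \alpha\in(1,2],\qquad \beta<1,\qquad \kappa:=\alpha+\beta-1>0 .
\]
Let $B$ be a L\'evy process in $\R^d$ with
$\E e^{i\langle z,B(t)\rangle}=e^{-c|z|^\alpha t}$, $c>0$, and put
$B^*(t)=\sup_{s\le t}|B(s)|$. By self-similarity and Doob's inequality in $L^p$,
$1<p<\alpha$,
\begin{equation}\label{eq:max}
\E B^*(t)=t^{1/\alpha}\,\E B^*(1)<\infty .
\end{equation}
For $x\ne0$ we write $\hat x=x/|x|$ for the angle of $x$, and
$x^\beta=|x|^{\beta}\hat x$. We set $0^\beta=0$ and let $\hat 0$ be a fixed unit
vector. The radial and tangential parts of a vector field $A$ are
$A_{rad}(x)=\langle A(x),\hat x\rangle\hat x$ and $A_{tan}=A-A_{rad}$.

We consider the equation
\begin{equation}\label{eq:pert}
dX_\ve(t)=A(X_\ve(t))\,dt+\ve\,dB(t),\qquad X_\ve(0)=0,
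\end{equation}
where $A(x)\sim\bar a(\hat x)x^\beta$ as $x\to0$ for a continuous
$\bar a:S^{d-1}\to(0,\infty)$, together with the model equation
\begin{equation}\label{eq:model}
d\bar X(t)=\bar a\big(\bar X(t)/|\bar X(t)|\big)\bar X^\beta(t)\,dt+dB(t),
\qquad \bar X(0)=0 .
\end{equation}
A \emph{solution} of an SDE always means a weak solution on $[0,\infty)$: an adapted
c\`adl\`ag process on some filtered space satisfying the usual conditions, with $B$
a L\'evy process for that filtration and with the drift integral absolutely
convergent.

The theorem of \cite{PP} says that the angle of $\bar X(t)$ has an a.s.\ limit
$\bar\Phi(+\infty)$, and that $X_\ve$ converges in law to the solution of
$\dot x=A(x)$ which leaves the origin at time zero in the direction
$\bar\Phi(+\infty)$. The proof in \cite{PP} estimates the radius and the angle by
separate differential inequalities, using Khintchine's bound for the noise and the
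strong Markov property of the solution. It repeats this analysis in an annulus
depending on $\ve$ and imports a convergence theorem for Feller semigroups with
singular drift. The pieces are then joined by tightness, L\'evy--Prokhorov estimates
and a coupling lemma.

Our proof starts from the remark that a radial drift has the form $\lambda(y)y$ with
a \emph{scalar} $\lambda$. Dividing the solution by $\exp\int\lambda\,dt$ therefore
removes this drift and leaves the angle unchanged. What remains is the noise,
averaged against a decreasing weight, and its mean size is given by
\eqref{eq:max}. This one estimate serves for both the model equation and the
perturbed one. The two equations then have to be compared only at a single fixed
time, which It\^o's formula does directly.

The rescaling, the division into an inner, an intermediate and an outer region, and
the device of subtracting the noise from the solution are taken from
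\cite{PPss,PP}. Variation of constants is the standard tool near an unstable
equilibrium of a smooth field, see e.g.\ \cite{Bak}; here its rate is random and
depends on the solution. The occupation estimate in Lemma \ref{lem:apriori} is a
smoothed Tanaka argument, cf.\ \cite{Tr}. The gradient bound in the proof of Lemma
\ref{lem:fixed} is the usual Duhamel estimate from the perturbation theory of stable
semigroups \cite{PoP,BJ,CW}. Besides textbook facts, the only result we quote is a
bound for the gradient of the stable density.

Section \ref{sec:large} contains the integrating factor estimate and the existence
of $\bar\Phi(+\infty)$. The main theorem is stated and proved in Section
\ref{sec:small}. Three auxiliary lemmas are proved in the Appendix.

\section{The angle of a solution to an SDE at large times}\label{sec:large}

Let $Y$ be a solution of
\begin{equation}\label{eq:Y}
dY(t)=b(Y(t))\,dt+dB(t),\qquad Y(0)=0,
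\end{equation}
and let $\tau_R=\inf\{t\ge0:|Y(t)|\ge R\}$. Fix $K\ge1$ and $\gamma>0$. In this
section we suppose that for some $L>0$, $\theta\in[0,1]$ and all $0<|y|<L$,
\begin{equation}\label{eq:H}
\begin{gathered}
b(y)=\lambda(y)y+b_{tan}(y),\qquad
K^{-1}|y|^{\beta-1}\le\lambda(y)\le K|y|^{\beta-1},\\
|b_{tan}(y)|\le\theta\,(|y|/L)^\gamma|y|^\beta .
\end{gathered}
\end{equation}
In particular, $\langle b(y),y\rangle\ge0$ and $|b(y)|\le(K+1)|y|^\beta$ for such
$y$. The letters $C,C_1$ denote positive constants that depend only on
$d,\alpha,c,\beta,\gamma,K$.

\begin{lem}\label{lem:apriori}
For $0<R\le L$ and $T,h>0$,
\begin{gather}
\E\int_0^{T\wedge\tau_R}\one_{\{|Y(t)|\le h\}}\,dt
\le Ch^{\alpha-1}(R+T^{1/\alpha}),\label{eq:occ}\\
\Pb(\tau_R>T)\le CR^{\alpha-1}(R+T^{1/\alpha})/T,\label{eq:late}\\
\Pb(\tau_R\le T)\le C(TR^\beta+T^{1/\alpha})/R.\label{eq:early}
\end{gather}
In particular, $\tau_L<\infty$ a.s., and $Y$ spends zero time at the origin before
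$\tau_L$.
\end{lem}

The proof is in the Appendix. The next statement is the central step of the paper.

\begin{thm}\label{thm:key}
Let $0<R\le L$. There is a random variable $\Delta\ge0$ with
\[
\E\Delta\le C\big(R^{-\kappa/\alpha}+\theta\big)
\]
such that, almost surely,
\begin{itemize}
\item[(a)] $|\hat Y(t)-\hat Y(s)|\le4\Delta$ for all $s,t\in[\tau_R,\tau_L]$;
\item[(b)] if $\Delta<1/2$, then $\tau_L-\tau_R\le CL^{1-\beta}$ and $|Y|\ge R/2$
on $[\tau_R,\tau_L]$.
\end{itemize}
\end{thm}

\begin{proof}
Put $y=Y(\tau_R)$, $\tau=\tau_L-\tau_R$, $Z(t)=Y(\tau_R+t)$ and
$\xi(t)=B(\tau_R+t)-B(\tau_R)$. The process $\xi$ has the same law as $B$. If
$\tau=0$, then (a) and (b) hold for any $\Delta\ge0$, so we work on $\{\tau>0\}$.
For $t\le\tau$ define
\[
G(t)=|y|\exp\int_0^t\lambda(Z(s))\,ds,\qquad N(t)=\frac{Z(t)}{G(t)},
\]
with the conventions $\lambda(0)=0$ and $1/\infty=0$. Note that $N(0)=\hat y$. Let
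\[
\sigma=\tau\wedge\inf\{t\le\tau:|N(t)-\hat y|>1/2\}.
\]
On $[0,\sigma)$ the function $G$ is finite, and $G/2\le|Z|\le3G/2$, $|Z|<L$. Hence
$G$ is absolutely continuous on $[0,\sigma]$, and $R\le G\le2L$ there. By
\eqref{eq:H}, a.e.\ on this interval,
\begin{equation}\label{eq:G}
G'=\lambda(Z)G\ge C^{-1}G^\beta,\qquad
|b_{tan}(Z)|\le C\theta L^{-\gamma}G^{\gamma}G' .
\end{equation}
Integrating the first inequality gives
\begin{equation}\label{eq:clock}
t\le C_1G(t)^{1-\beta},\qquad t\le\sigma .
\end{equation}

The function $Z-\xi$ is absolutely continuous with derivative
$ZG'/G+b_{tan}(Z)$. So the derivative of $(Z-\xi)/G$ is
$\xi G'/G^2+b_{tan}(Z)/G$, and for $t\le\sigma$
\begin{equation}\label{eq:identity}
N(t)-\hat y=\frac{\xi(t)}{G(t)}+\int_0^t\xi\,\frac{G'}{G^2}\,ds
+\int_0^t\frac{b_{tan}(Z)}{G}\,ds .
\end{equation}
By \eqref{eq:clock}, $|\xi(s)|\le\xi^*(C_1r^{1-\beta})$ whenever $s\le\sigma$ and
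$r\ge G(s)$. Write $1/G(t)=\int_{G(t)}^\infty r^{-2}dr$ in the first term of
\eqref{eq:identity}, and substitute $r=G(s)$ in the other two. By \eqref{eq:G}, the
last term is at most $C\theta L^{-\gamma}\int_0^{2L}r^{\gamma-1}dr$ in norm. We
obtain
\begin{equation}\label{eq:Delta}
\sup_{t\le\sigma}|N(t)-\hat y|\le
\Delta:=\int_R^\infty\xi^*(C_1r^{1-\beta})\,\frac{dr}{r^2}+C\theta .
\end{equation}
By \eqref{eq:max}, the integral has mean
$C\int_R^\infty r^{(1-\beta)/\alpha-2}dr$. Since
$(1-\beta)/\alpha-1=-\kappa/\alpha<0$, this is a constant times
$R^{-\kappa/\alpha}$.

Suppose that $\Delta<1/2$. Then $\sigma=\tau$. Otherwise, since $Z(\sigma)\ne0$ by
\eqref{eq:Delta}, $N$ would be right-continuous at $\sigma$, and
$|N-\hat y|<1/2$ would persist beyond $\sigma$. Now (b) follows from
\eqref{eq:clock} and $R\le G\le2L$. Moreover, $Z$ and $N$ have the same angle, so
$|\hat Z-\hat y|\le2|N-\hat y|\le2\Delta$ on $[0,\tau]$, which gives (a). If
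$\Delta\ge1/2$, then (a) is trivial.
\end{proof}

\begin{corl}\label{cor:angle}
For any solution $\bar X$ of \eqref{eq:model}, almost surely
$|\bar X(t)|\to\infty$ and the limit
\[
\bar\Phi(+\infty):=\lim_{t\to\infty}\bar X(t)/|\bar X(t)|
\]
exists.
\end{corl}

\begin{proof}
For $Y=\bar X$, condition \eqref{eq:H} holds with $\theta=0$ and every $L$. The
variable $\Delta=\Delta_R$ in \eqref{eq:Delta} does not depend on $L$, and
$\tau_L\to\infty$ as $L\to\infty$. Thus
$\limsup_{s,t\to\infty}|\hat Y(t)-\hat Y(s)|\le4\Delta_R$, and
$\liminf_{t\to\infty}|Y(t)|\ge R/2$ on $\{\Delta_R<1/2\}$. It remains to note that
$\E\Delta_R\to0$ as $R\to\infty$.
\end{proof}

\section{The small noise limit}\label{sec:small}

We make two assumptions, one on the vector field and one on the unperturbed
equation.

\begin{assum}\label{as:A}
The field $A:\R^d\to\R^d$ is Lipschitz on compact subsets of
$\R^d\setminus\{0\}$. Near the origin $A_{rad}(x)=a(x)x^\beta$, and there is a
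continuous $\bar a:S^{d-1}\to(0,\infty)$ such that, for every $\vf\in S^{d-1}$,
$a(x)\to\bar a(\vf)$ as $x\to0$, $\hat x\to\vf$. For some $\gamma>0$,
$|A_{tan}(x)|=o(|x|^{\beta+\gamma})$ as $x\to0$.
\end{assum}

\begin{assum}\label{as:ODE}
For each $\vf\in S^{d-1}$ we are given a solution $X_0(t,\vf)$, $t\ge0$, of
$\dot x=A(x)$, $x(0)=0$, which is nonzero for $t>0$ and satisfies
$\hat X_0(t,\vf)\to\vf$ as $t\to0+$. For each $T>0$ the pair
$(|X_0|,\hat X_0)$ is uniformly continuous on $(0,T]\times S^{d-1}$.
\end{assum}

\begin{thm}\label{thm:main}
Let $\alpha\in(1,2]$, $\beta<1$, $\alpha+\beta>1$, and let Assumptions \ref{as:A}
and \ref{as:ODE} hold. Let $X_\ve$, $\ve>0$, be solutions of \eqref{eq:pert}, let
$\bar X$ be a solution of \eqref{eq:model}, and let $\bar\Phi(+\infty)$ be its limit
angle. Then
\[
X_\ve(\cdot)\Rightarrow X_0(\cdot,\bar\Phi(+\infty)),\qquad\ve\to0,
\]
in the Skorokhod space $D([0,\infty))$.
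\end{thm}

\begin{remk}
This contains \cite[Theorem 3.1]{PP}. There it is assumed in addition that
\eqref{eq:pert} is weakly well posed from every starting point, with a strong Markov
solution, and that $X_0(\cdot,\vf)$ is the only solution with the properties listed
in Assumption \ref{as:ODE}. We use none of this, and no growth condition at
infinity. As in \cite{PP}, the solutions $X_\ve$ and $\bar X$ are taken as given;
on their existence see \cite{PoP,BJ,CW}.
\end{remk}

The proof has two parts. First we show that $X_\ve$ leaves a slowly shrinking ball
almost at once, in a direction whose law approaches that of $\bar\Phi(+\infty)$.
Then we show that it follows the corresponding solution $X_0$.

\subsection{Proof of Theorem \ref{thm:main}. Exit from a small ball}

Put
\[
\eta=\ve^{\alpha/\kappa},\qquad
Y_\ve(t)=\eta^{-1}X_\ve(\eta^{1-\beta}t),\qquad
b_\ve(y)=\eta^{-\beta}A(\eta y).
\]
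The process $\ve\eta^{-1}B(\eta^{1-\beta}\,\cdot)$ has the law of $B$, so $Y_\ve$
solves \eqref{eq:Y} with $b=b_\ve$. Put also $Y_0=\bar X$ and
$b_0(y)=\bar a(\hat y)y^\beta$.

By Assumption \ref{as:A} and compactness of the sphere,
$a(x)-\bar a(\hat x)\to0$ as $x\to0$. Hence $b_\ve\to b_0$ uniformly on compact
subsets of $\R^d\setminus\{0\}$. Also, there are $K\ge1$ and $\delta_0\in(0,1]$
such that $K^{-1}\le a(x)\le K$ and $|A_{tan}(x)|\le|x|^{\beta+\gamma}$ for
$0<|x|<\delta_0$. Consequently,
\begin{equation}\label{eq:adm}
b_\ve\ \text{ satisfies \eqref{eq:H} with }\ \theta=(\eta L)^\gamma
\ \text{ whenever }\ \eta L\le\delta_0 .
\end{equation}
This includes the case $\ve=\eta=0$.

\begin{lem}\label{lem:fixed}
For each $T>0$ we have $Y_\ve(T)\Rightarrow Y_0(T)$ in $\R^d$ as $\ve\to0$.
\end{lem}

The proof is in the Appendix. Theorem \ref{thm:key} transfers this convergence from
a fixed time to the exit time.

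\begin{lem}\label{lem:exit}
Let $\delta=\delta(\ve)\to0$ and $\eta/\delta\to0$ as $\ve\to0$. Put
\[
\zeta_\ve=\inf\{t\ge0:|X_\ve(t)|\ge\delta\},\qquad
\Phi_\ve=\hat X_\ve(\zeta_\ve).
\]
Then $\zeta_\ve\to0$ in probability and $\Phi_\ve\Rightarrow\bar\Phi(+\infty)$.
\end{lem}

\begin{proof}
Fix $R,T>0$. For small $\ve$, the results of Section \ref{sec:large} apply to
$Y_\ve$ with $L=\delta/\eta\to\infty$ and $\theta=\delta^\gamma\to0$. We have
$\zeta_\ve=\eta^{1-\beta}\tau_L$ and $\Phi_\ve=\hat Y_\ve(\tau_L)$. On the event
$\Omega_\ve=\{\tau_R\le T\le\tau_L,\ \Delta<1/2\}$, Theorem \ref{thm:key} gives
\[
\zeta_\ve\le\eta^{1-\beta}T+C\delta^{1-\beta},\qquad
|\Phi_\ve-\hat Y_\ve(T)|\le4\Delta .
\]
By \eqref{eq:early}, $\Pb(\tau_L\le T)\to0$. Together with \eqref{eq:late} and the
bound on $\E\Delta$, this shows that
\begin{equation}\label{eq:err}
\limsup_{\ve\to0}\Big(\Pb(\Omega_\ve^c)+\E|\Phi_\ve-\hat Y_\ve(T)|\Big)
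\le CR^{-\kappa/\alpha}+CR^{\alpha-1}\frac{R+T^{1/\alpha}}{T}.
\end{equation}
The right side tends to $0$ if first $T\to\infty$ and then $R\to\infty$. Hence
$\zeta_\ve\to0$ in probability.

By Lemma \ref{lem:apriori}, $\Pb(Y_0(T)=0)=0$ for almost every $T$. For such $T$,
Lemma \ref{lem:fixed} gives $\hat Y_\ve(T)\Rightarrow\hat Y_0(T)$. So, for a
$1$-Lipschitz function $g$ on the sphere,
$\limsup_{\ve\to0}|\E g(\Phi_\ve)-\E g(\hat Y_0(T))|$ is at most the right side of
\eqref{eq:err}. Let $T\to\infty$ through these values, use Corollary
\ref{cor:angle}, and then let $R\to\infty$. We get
$\E g(\Phi_\ve)\to\E g(\bar\Phi(+\infty))$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:main}}

Let $S_tx$ denote the local flow of $A$ on $\R^d\setminus\{0\}$. Assumption
\ref{as:ODE} implies that $X_0$ is continuous on $[0,\infty)\times S^{d-1}$ and that
$\hat X_0(t,\vf)\to\vf$ uniformly in $\vf$ as $t\to0+$. It also has the following
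consequence, proved in the Appendix.

\begin{lem}\label{lem:flow}
There is $m>0$ such that $S_tx$ is defined for all $t\ge0$ if $0<|x|\le m$. For each
$T>0$,
\[
\omega(r):=\sup_{0<|x|\le r}\ \sup_{t\le T}|S_tx-X_0(t,\hat x)|\to0,\qquad r\to0+.
\]
\end{lem}

Fix $T>0$. For $0<\delta\le m/2$ the set
$\{S_tx:\delta\le|x|\le2\delta,\ t\le T\}$ is compact and avoids the origin, so $A$
is Lipschitz in a neighbourhood of it. Apply Gronwall's inequality up to and
including the time of exit from this neighbourhood. We find
$w(\delta)\in(0,\delta/2]$ with the following property: if a c\`adl\`ag path $z$
satisfies
\[
z(t)=x+\int_0^tA(z(s))\,ds+f(t),\qquad
\delta\le|x|\le2\delta,\quad |f(t)|\le2w(\delta),
\]
on an interval $[0,T']\subset[0,T]$, then $|z(t)-S_tx|\le\delta$ on that interval.

Now let $\delta=\delta(\ve)$ tend to zero so slowly that $\eta/\delta\to0$ and
$\ve/w(\delta)\to0$. By Lemma \ref{lem:exit} and \eqref{eq:max}, the event
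\[
\{\zeta_\ve\le T,\ \ve B^*(T)\le w(\delta)\}
\]
has probability tending to $1$. On this event the jump of $X_\ve$ at $\zeta_\ve$ has
size at most $\delta$, so $\delta\le|X_\ve(\zeta_\ve)|\le2\delta$. The property
above therefore applies to $z=X_\ve(\zeta_\ve+\cdot)$ on $[0,T-\zeta_\ve]$. Since
$|X_\ve|<\delta$ before $\zeta_\ve$, we obtain on the same event
\[
\sup_{t\le T}\big|X_\ve(t)-X_0\big((t-\zeta_\ve)^+,\Phi_\ve\big)\big|
\le\delta+\omega(2\delta).
\]
As $\zeta_\ve\to0$ in probability and $X_0$ is uniformly continuous on
$[0,T]\times S^{d-1}$, it follows that
\[
\sup_{t\le T}|X_\ve(t)-X_0(t,\Phi_\ve)|\to0\quad\text{in probability}.
\]
The map $\vf\mapsto X_0(\cdot,\vf)$ is continuous into $C([0,T])$, and
$\Phi_\ve\Rightarrow\bar\Phi(+\infty)$. Hence
$X_\ve\Rightarrow X_0(\cdot,\bar\Phi(+\infty))$ in $D([0,T])$. Since $T$ is
arbitrary and the limit is continuous, the convergence holds in $D([0,\infty))$.
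\qed

\section{Appendix}

Let $\cL$ be the generator of $B$. For $\alpha=2$ it is $c$ times the Laplacian. For
$\alpha<2$ it is given, with a constant $c'>0$, by
\[
\cL F(y)=c'\int_{\R^d}\big(F(y+z)-F(y)-\langle\nabla F(y),z\rangle\big)
\frac{dz}{|z|^{d+\alpha}} .
\]
We apply It\^o's formula only to functions with bounded first and second space
derivatives. Since $\alpha>1$, its local martingale part is then a martingale.

\begin{proof}[Proof of Lemma \ref{lem:apriori}]
The function $F(y)=\sqrt{1+|y|^2}-1$ has bounded first and second derivatives and a
positive definite Hessian. So $\cL F$ is continuous and strictly positive. For
$F_h(y)=hF(y/h)$ we get
\[
0\le F_h(y)\le|y|,\qquad
\cL F_h(y)=h^{1-\alpha}(\cL F)(y/h)\ge C^{-1}h^{1-\alpha}\one_{\{|y|\le h\}} .
\]
Also $\langle b(y),\nabla F_h(y)\rangle\ge0$ for $|y|<L$, because $\nabla F_h(y)$ is
a positive multiple of $y$. With $\sigma=T\wedge\tau_R$, It\^o's formula gives
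\[
C^{-1}h^{1-\alpha}\,\E\int_0^\sigma\one_{\{|Y(t)|\le h\}}\,dt
\le\E F_h(Y(\sigma))\le\E|Y(\sigma)|\le R+2\E B^*(T),
\]
where the last term accounts for a jump at $\sigma$. By \eqref{eq:max}, this is
\eqref{eq:occ}. For $h=R$ the integral equals $T\wedge\tau_R$, and \eqref{eq:late}
follows.

On $\{\tau_R\le T\}$ let $s=\sup\{t\le\tau_R:|Y(t)|\le R/2\}$. Then $|Y(s)|$ or
$|Y(s-)|$ is at most $R/2$, and $R/2<|Y|<R$ on $(s,\tau_R)$. Hence
$R/2\le CTR^\beta+2B^*(T)$ on this event, and taking expectations gives
\eqref{eq:early}. The last two claims follow by taking $R=L$ and letting
$T\to\infty$ in \eqref{eq:late} and $h\to0$ in \eqref{eq:occ}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:fixed}]
It suffices to show that $\E f(Y_\ve(T))\to\E f(Y_0(T))$ for
$f\in C_c^\infty(\R^d)$ with $|f|\le1$. We compare both processes with the solution
of one equation with smooth drift. Fix $0<h<1<R$. Smoothing $\bar a$ and cutting off
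near $0$ and $\infty$, we find $v\in C_c^\infty(\R^d;\R^d)$ such that
\[
|v(y)|\le K|y|^\beta\one_{\{0<|y|\le2R\}},\qquad
\sup_{h\le|y|\le R}|v(y)-b_0(y)|\le h .
\]
Let $V_y(t)=y+\int_0^tv(V_y(s))\,ds+B(t)$ and $u(t,y)=\E f(V_y(t))$. Then
$|u|\le1$. The path $V_y-B$ solves an ODE whose right side has bounded space
derivatives of all orders. So $u$ has bounded continuous space derivatives of all
orders on $[0,T]\times\R^d$, and it satisfies Kolmogorov's equation
$\partial_tu=\cL u+\langle v,\nabla u\rangle$, $u(0)=f$.

\emph{Step 1: a bound for $\nabla u$ that does not depend on $h$.} Let $p_t$ be the
density of $B(t)$. Kolmogorov's equation in Duhamel's form reads
\begin{equation}\label{eq:duh}
u(t)=p_t*f+\int_0^tp_{t-s}*\langle v,\nabla u(s)\rangle\,ds .
\end{equation}
Since $\kappa>0$, we can choose $q\in(1,\infty)$ with $-\beta<d/q<\alpha-1$. The
first inequality bounds $\|v\|_q$ independently of $h$. The second says that
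$\nu:=(1+d/q)/\alpha<1$. We use the estimate
$|\nabla p_1(y)|\le C(1+|y|)^{-d-\alpha}$, which is clear for $\alpha=2$ and follows
from \cite[Lemma 5]{BJ} for $\alpha<2$. By scaling, it gives
$\|\nabla p_t\|_{q/(q-1)}=t^{-\nu}\|\nabla p_1\|_{q/(q-1)}<\infty$. Now
\eqref{eq:duh} and H\"older's inequality yield
\[
\|\nabla u(t)\|_\infty\le\|\nabla f\|_\infty
+C_R\int_0^t(t-s)^{-\nu}\|\nabla u(s)\|_\infty\,ds,
\]
with $C_R$ independent of $h$. Choose $\mu>0$ such that
$C_R\int_0^\infty s^{-\nu}e^{-\mu s}ds\le1/2$, multiply by $e^{-\mu t}$, and take
the supremum over $t\le T$. This gives
\[
\sup_{t\le T}\|\nabla u(t)\|_\infty\le M:=2e^{\mu T}\|\nabla f\|_\infty .
\]

\emph{Step 2: comparison.} Let $\ve\ge0$ satisfy $\eta R\le\delta_0$. By
\eqref{eq:adm}, Lemma \ref{lem:apriori} applies to $Y_\ve$ with $L=R$. It\^o's
formula for $u(T-t,Y_\ve(t))$, stopped at $\sigma=T\wedge\tau_R$, gives
\[
|\E f(Y_\ve(T))-u(T,0)|\le2\Pb(\tau_R\le T)
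+M\,\E\int_0^\sigma|b_\ve-v|(Y_\ve(t))\,dt .
\]
The region $h<|y|<R$ contributes at most $Th+T\sup_{h\le|y|\le R}|b_\ve-b_0|$ to the
last expectation. No time is spent at the origin. On the shell
$2^{-k-1}h<|y|\le2^{-k}h$ we have $|b_\ve-v|\le C(2^{-k}h)^\beta$, so by
\eqref{eq:occ} these shells, $k\ge0$, contribute at most
\[
C(R+T^{1/\alpha})\sum_{k\ge0}(2^{-k}h)^{\beta+\alpha-1}
\le C(R+T^{1/\alpha})h^\kappa .
\]
Using these bounds for $Y_\ve$ and for $Y_0$, together with \eqref{eq:early}, we
obtain
\begin{multline*}
\limsup_{\ve\to0}|\E f(Y_\ve(T))-\E f(Y_0(T))|\\
\le C(TR^\beta+T^{1/\alpha})/R+CM\big(Th+(R+T^{1/\alpha})h^\kappa\big).
\end{multline*}
Since $M$ does not depend on $h$, we finish by letting $h\to0$ and then
$R\to\infty$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:flow}]
For all small $s>0$ the number $m_s=\min_\vf\langle X_0(s,\vf),\vf\rangle$ is
positive. Let $0<|x|\le m_s$. The field $t\vf\mapsto X_0(t,\vf)-x$ is continuous on
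the closed ball of radius $s$, and its outward normal component on the boundary is
nonnegative. By Brouwer's theorem, such a field has a zero (see
\cite[\S9.1]{Ev}). Thus $x=X_0(t_x,\vf_x)$ for some $t_x\in(0,s]$ and
$\vf_x\in S^{d-1}$. By uniqueness for the ODE away from the origin,
$S_tx=X_0(t_x+t,\vf_x)$ for all $t\ge0$. This proves the first claim.

Since $s$ can be arbitrarily small, we may choose $t_x$ so that $t_x\to0$ as
$x\to0$. Then $\hat x-\vf_x=\hat X_0(t_x,\vf_x)-\vf_x\to0$ as well. The second claim
follows from the uniform continuity of $X_0$ on $[0,T+1]\times S^{d-1}$.
\end{proof}

\end{document}
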